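\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}_n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tF}{\widetilde F}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[Precise winding probabilities]{Precise winding probabilities for nonintersecting Brownian bridges on the unit circle with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

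\begin{abstract}
For $n$ nonintersecting Brownian bridges on the unit circle with drift, we find the probability of every value of the total winding number, however unlikely, up to a relative error. One explicit formula, built from a theta function and the Barnes $G$-function, holds uniformly in the drift, the return time, and the winding number. Its error term has the best possible order and tends to zero outside the $k$-tacnode window. In particular, the bound $\bigO(e^{-cn})$ of Buckingham and Liechty for the probability of nonzero winding is replaced by matching upper and lower bounds that hold for all parameters. The proof applies a maximum principle and a pair of string equations to the zeros of a Hankel determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonintersecting Brownian paths have been a basic model in random matrix theory since the work of Dyson \cite{Dy}. On the circle they carry an integer with no analogue on the line, the total winding number. Liechty and Wang \cite{LW} studied $n$ paths that leave a common point and return to it at time $T$. They showed that the total winding vanishes with high probability if $T\le\pi^2$ and has a discrete normal limit if $T>\pi^2$. This threshold is the Douglas--Kazakov transition of Yang--Mills theory on the sphere \cite{DK,FMS}. There the winding number is the instanton number, and sectors with few instantons are discussed in the physics papers \cite{GM,Ok}.

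Buckingham and Liechty \cite{BL1} added a drift $\mu$. For fixed $T<\pi^2$ they found a critical drift $\mu_c(T)$ below which nonzero winding has probability $\bigO(e^{-cn})$ for some $c>0$ \cite[Theorem 1.1]{BL1}. They also computed the winding probabilities, with additive error $\bigO(1/n)$, in the \emph{Hermite regime} $\mu-\mu_c=\bigO(n^{-1}\log n)$ \cite[Theorem 1.2]{BL1}. In \cite{BL2} they treated the \emph{$k$-tacnode regime}, where $T-\pi^2=\bigO(n^{-2/3})$ and $\mu=\bigO(n^{-1}\log n)$. Each of these theorems concerns a single regime in which the winding stays bounded.

Here we give one formula for the probabilities of all winding numbers, including those of order $n$ and larger, with no restriction on $T$ or $\mu$. We first recall the model and then state the results.

\subsection{Definition of the model}
Take $n$ Brownian motions on the unit circle with diffusion parameter $n^{-1/2}$ and drift $\mu$. Condition them to start at a common point, to return to it at time $T$, and not to meet in between. Let $\W=\W(T,\mu)$ be their total winding number. Put $\epsilon(n)=0$ for odd $n$ and $\epsilon(n)=\frac12$ for even $n$. By \cite[\S1.2]{BL1},
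\[
\Prob(\W=\om)=\int_0^1\frac{\mathcal H_n(\tau)}{\mathcal H_n(\epsilon(n))}e^{-2\pi i\om(\tau-\epsilon(n))}d\tau,\qquad
\mathcal H_n(\tau):=\det\Big(\frac1n\sum_{nx\in\Z+\tau}x^{j+l}e^{-\frac{Tn}2(x^2-2i\mu x)}\Big)_{j,l=0}^{n-1}.
\]
Throughout we write
\[
\ell:=4\pi^2/T,\qquad L:=n\ell,\qquad t:=T/n=4\pi^2/L,\qquad \rho:=\om/n .
\]
With $G$ the Barnes function and $k_j\in\Z+\epsilon(n)$, define
\begin{equation}\label{Zdef}
Z(y):=\frac{t^{n^2/2}}{(2\pi)^{n/2}G(n+1)}\sum_{k_1>\dots>k_n}\ \prod_{j<l}(k_j-k_l)^2\prod_je^{-\frac t2\left(k_j-\frac{iy}{2\pi}\right)^2}=\sum_{\om\in\Z}Z_\om e^{\om y}.
\end{equation}
This function is entire, even, and $2\pi i$-periodic. By Heine's formula, $\mathcal H_n(\tau)$ is proportional to $Z(2\pi n\mu+2\pi i(\tau-\epsilon(n)))$. Hence
\begin{equation}\label{law}
\Prob(\W(T,\mu)=\om)=\frac{Z_\om e^{2\pi n\mu\om}}{\sum_mZ_me^{2\pi n\mu m}}.
\end{equation}
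The weights $Z_\om$ depend only on $n$ and $T$, and they determine the law for every drift.

\subsection{Distribution of winding numbers}
For $s\in\R$ and $r>0$ set $q:=e^{-r}$ and
\begin{gather*}
\vartheta:=\sum_{k\in\Z+\frac12}e^{ks-rk^2/2},\qquad v:=\p_s\log\vartheta,\qquad K:=\p_sv,\\
\varphi:=\prod_{m\ge1}(1-q^m),\qquad E:=\p_r\log\varphi,\qquad \Pi:=-\p_rE,\qquad A:=\p_r^2E.
\end{gather*}
Call $\Z\times[4,\infty)$ the \emph{slits}, and let $\Omega$ be their complement in $\R\times(0,\infty)$. By Lemma \ref{lem-cont}, for $(\rho,\ell)\in\Omega$ the equations
\begin{equation}\label{param}
\ell=\frac1K,\qquad \rho=v+\frac{\p_sK}{2K}
\end{equation}
have a unique solution $(s,r)$. In terms of it define
\begin{align}
\cF(\rho,\ell)&:=\frac{r\rho^2}2+\rho(\ell v-s)+\frac{\ell^2\Pi}2-\ell\Big(\frac{v^2}2+3E-\frac18\Big)-\frac12+\log\frac{e^{r/8}\vartheta}{\ell^{1/2}\varphi^3},\label{Fdef}\\
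\delta(\rho,\ell)&:=\ell^2q^{1/2}\big(36\Pi^2+A(1-24E-4K)\big)^{1/2}.\label{deltadef}
\end{align}
On the slits put $\cF=\delta=q=0$ and $\varphi=1$. Let $\|\rho\|:=\operatorname{dist}(\rho,\Z)$ and
\[
\la:=\|\rho\|+\min\{1,|1-T/\pi^2|\}^{3/2},\qquad N:=n\delta,\qquad \La:=n\la .
\]
Finally, let $b(0):=0$ and
\[
b(N):=-\log G(N+1)+\tfrac12N^2\log N-\tfrac34N^2+\tfrac12N\log2\pi .
\]

\begin{theo}[Winding probabilities for all parameters]\label{thm-main}
There are absolute constants $C$ and $n_0$ such that, for all $n\ge n_0$, $T>0$, and $\om\in\Z$, the weights in \eqref{law} satisfy
\begin{equation}\label{main}
Z_\om=\frac1\varphi\exp\big(-n^2\cF-b(N)+\mathcal E\big),\qquad |\mathcal E|\le\frac{C}{(1+N)(1+\La)}.
\end{equation}
Here $\cF$, $\varphi$, $N$, and $\La$ are evaluated at $(\rho,\ell)=(\om/n,4\pi^2/T)$.
\end{theo}

Theorem \ref{thm-main} is proved in \S\ref{sec-mainproof}. In \S\ref{sec-sharp} we show that the order of the error term is attained.

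The parameter $N$ is comparable to $n\|\rho\|+n(1-\pi^2/T)_+^{3/2}$. So for fixed $T<\pi^2$ we obtain $\Prob(\W=\om)$ with relative error $\bigO(n^{-1})$, and for fixed $T>\pi^2$ with relative error $\bigO(n^{-2})$, in both cases uniformly in $\om$ and $\mu$. More generally $\mathcal E\to0$ whenever $\La\to\infty$. When $\La$ stays bounded, \eqref{main} gives $Z_\om$ only up to a bounded factor. Up to symmetry this is the $k$-tacnode window, whose Painlev\'e asymptotics are known and are an input to our proof (Proposition \ref{prop-known}).

The next result is the sharp form of \cite[Theorem 1.1]{BL1}. The critical drift of \cite{BL1} is
\[
\mu_c(T):=\frac{\sqrt{\pi^2-T}}T+\frac1\pi\log\frac{\pi-\sqrt{\pi^2-T}}{\sqrt T}\qquad(T<\pi^2),
\]
and we set $\mu_c(T):=0$ for $T\ge\pi^2$.

\begin{theo}[The probability of nonzero winding]\label{thm-zero}
For all $n\ge n_0$, $T>0$, and $\mu\in\R$, with absolute implied constants,
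\[
\Prob(\W\neq0)\asymp\min\Big\{1,\ \kappa_n(T)^{1/2}e^{2\pi n(|\mu|-\mu_c(T))}\Big\},\qquad
\kappa_n(T):=\begin{cases}\dfrac{T^2}{n^{2/3}+n\sqrt{\pi^2-T}},&T\le\pi^2,\\[2ex] n^{-2/3}+1-\pi^2/T,&T>\pi^2.\end{cases}
\]
\end{theo}

We can also let the winding number grow in the Hermite regime, with $T$ allowed to approach $0$ or $\pi^2$.

\begin{theo}[The extended Hermite regime]\label{thm-herm}
Let $n\ge n_0$ and $T<\pi^2$. Put $\gamma:=T^2/(16\pi^3\sqrt{\pi^2-T})$ and $\La_T:=n(1-T/\pi^2)^{3/2}$. There is an absolute $c>0$ such that, uniformly in $T$, $\mu$, and $1\le k\le c\La_T$,
\[
\frac{\Prob(\W=k)}{\Prob(\W=0)}=\frac{G(k+1)}{(2\pi)^{k/2}}\Big(\frac\gamma n\Big)^{k^2/2}\exp\Big(2\pi nk(\mu-\mu_c)+\bigO\Big(\frac{k^3}{\La_T}\Big)\Big).
\]
In particular, for fixed $T<\pi^2$ and $|\mu|<\mu_c(T)$,
\[
\Prob(\W\ne0)=\sqrt{\frac{2\gamma}{\pi n}}\;e^{-2\pi n\mu_c}\cosh(2\pi n\mu)\big(1+\bigO(n^{-1})\big).
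\]
\end{theo}

Theorems \ref{thm-zero} and \ref{thm-herm} are proved in \S\ref{sec-cor}.

\begin{rmk}
At leading order, \eqref{main} says that $\W/n$ has large deviations at speed $n^2$ with rate $\cF-2\pi\mu\rho$, up to a constant. By Lemma \ref{lem-cont}, $\cF$ is strictly convex in $\rho$. For $T<\pi^2$ it has a corner at each integer $k$, with slopes $k\ell\pm2\pi\mu_c$, and it is smooth elsewhere. So the limit of $\W/n$ equals $k$ for $|\mu-2\pi k/T|\le\mu_c$ and increases strictly between these intervals, as conjectured in \cite[\S1.2]{BL1}.
\end{rmk}

\begin{rmk}
The constants can be checked against a known case. For $\om=0$ and $L=4n+(16n)^{1/3}\xi$ with $\xi<0$, one finds $n^2\cF\to|\xi|^3/12$ and $N\to|\xi|^{3/2}/\sqrt2$. Together with Proposition \ref{prop-known}(a), \eqref{main} then gives the left tail $2^{1/24}e^{\zeta'(-1)}|\xi|^{-1/8}e^{-|\xi|^3/12}$ of the Tracy--Widom distribution, in agreement with \cite{DIK}.
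\end{rmk}

\subsection{Zeros of the Hankel determinant}
We work with the zeros of $Z$ instead of the orthogonal polynomials used in \cite{LW,BL1,BL2}.

\begin{theo}[Location of the zeros]\label{thm-zeros}
For every $n\ge1$ and $L>0$ the zeros of $Z$ are simple. Modulo $2\pi i$ they are $y_j+i\pi$, $j\in\Z+\frac12$, where the $y_j$ are real, increasing in $j$, and satisfy $y_{-j}=-y_j$ and $y_{j+n}=y_j+L$. Consequently $\W$ has the law of $\sum_{j>0}X_j-\sum_{j<0}(1-X_j)$, where the $X_j\in\{0,1\}$ are independent and $\Prob(X_j=1)=(1+e^{y_j-2\pi n\mu})^{-1}$.
\end{theo}

Theorem \ref{thm-zeros} is proved in \S\ref{sec-zeros}. The zeros obey an equation of elliptic type in the variables $(j,L)$, and string equations relating $n$ to $n\pm1$.

Several ingredients are adapted from other settings. Theorem \ref{thm-zeros} parallels the Harnack property of dimer spectral curves \cite{KOS}. The differential equation is an integrated form of the Calogero--Moser motion of the poles of KP solutions \cite{Kr}, and the string equations resemble its time discretization \cite{NP}. Near $T=\pi^2$ they reduce to the alternative discrete Painlev\'e I equation \cite{FGR}. Approximate solutions of string equations were used by Bleher and Its \cite{BI}. The term $\frac1{12}\log\delta$ contained in $b(N)$ has the form of the genus-one correction of Dubrovin and Zhang \cite{DZ}. Gaussian partition functions, and hence $G$, are familiar from the birth of a cut \cite{Ey,BeL}.

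\subsection{Outline and notation}
In \S\ref{sec-exact} we derive the exact equations. In \S\ref{sec-model} we construct an approximate solution of the differential equation, and in \S\ref{sec-error} we compare it with the true solution by a maximum principle. In \S\ref{sec-crit} the string equations improve the error to its optimal order. The theorems on winding numbers follow in \S\ref{sec-wind}.

\smallskip\noindent
\emph{Notation.} Constants $c,C>0$ and implied constants do not depend on $n$, $T$, $\mu$, or $\om$. We write $f\asymp g$ if $cg\le f\le Cg$. We set $x:=\ell-4$, $w(y):=1/(4\cosh^2(y/2))$, and $\Delta f_\om:=f_{\om+1}-2f_\om+f_{\om-1}$. Functions of $(\rho,\ell)$ are also viewed as functions of $(\om,L)=(n\rho,n\ell)$. The \emph{critical point} is $(\rho,\ell)=(0,4)$.

\section{Exact equations for the Hankel determinant}\label{sec-exact}

\subsection{Location of the zeros}\label{sec-zeros}
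Let $\cD_m(\theta)$ and $\widehat\cD_m(\theta)$ denote
\[
\det\Big(\sum_kk^{j+l}e^{-tk^2/2+ik\theta}\Big)_{j,l=0}^{m-1}=\sum_{k_1>\dots>k_m}\ \prod_{j<l}(k_j-k_l)^2\prod_je^{-tk_j^2/2+ik_j\theta},
\]
with the sums over $\Z+\epsilon(m)$ and $\Z+\epsilon(m+1)$, respectively. Both are real for real $\theta$, and both equal $1$ for $m=0$. Up to a common positive constant,
\begin{equation}\label{ZD}
Z(y)=e^{ny^2/2L}\cD_n(2\pi y/L),\qquad Z(y+i\pi)=e^{ny^2/2L}\widehat\cD_n(2\pi y/L).
\end{equation}
Jacobi's identity for the minors of a Hankel matrix gives
\begin{equation}\label{toda}
\cD_{n+1}\cD_{n-1}=(\widehat\cD_n')^2-\widehat\cD_n\widehat\cD_n'',\qquad
\widehat\cD_{n+1}\widehat\cD_{n-1}=(\cD_n')^2-\cD_n\cD_n''.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-zeros}]
Since $\cD_n$ is $2\pi$-periodic, $Z(y+L)=e^{ny+nL/2}Z(y)$. By the argument principle, $Z$ has $n$ zeros modulo $L\Z+2\pi i\Z$.

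By Weyl's dimension formula, $\cD_m(\theta)$ is a positive multiple of the character expansion of the heat kernel of $U(m)$ at $e^{i\theta}I$. It is therefore positive for real $\theta$. The first identity in \eqref{toda} now shows that the real zeros of $\widehat\cD_n$ are simple, so their number per period does not depend on $t$. As $t\to\infty$ two terms of the sum dominate, and a multiple of $\widehat\cD_n$ converges to $\cos(n\theta/2)$ locally uniformly in $\mathbb C$. So this number is $n$, which accounts for all zeros of $Z$. As $\widehat\cD_n$ is even and $\widehat\cD_n(0)>0$, they can be labeled as stated.

The quotient of $Z$ by the product below has no zeros, and its logarithmic derivative is odd and doubly periodic, hence zero. So for some real $F_0=F_0(L)$,
\begin{equation}\label{prod}
Z(y)=e^{-F_0}\prod_{j>0}(1+e^{y-y_j})(1+e^{-y-y_j}).
\end{equation}
With \eqref{law} this gives the representation of $\W$.
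\end{proof}

Define $F_\om$ for all $\om\in\Z$ by $F_{\om+1}-F_\om=y_{\om+1/2}$. These functions are smooth in $L$ and satisfy
\begin{equation}\label{sym}
F_{-\om}=F_\om,\qquad F_{\om+n}=F_\om+L(\om+n/2).
\end{equation}
For each $\om$ we can rewrite \eqref{prod} as
\begin{equation}\label{prod2}
Z(y)=e^{\om y-F_\om}\prod_{k>\om}(1+e^{y-y_k})\prod_{j<\om}(1+e^{y_j-y}).
\end{equation}
The terms contributing to $Z_\om$ use $d$ indices $k>\om$ and $d$ indices $j<\om$, for some $d\ge0$. Read these as the Frobenius coordinates of a Young diagram $\mathsf Y$ with $d$ diagonal boxes. With $z_m:=e^{-\Delta F_m}$ we get
\begin{equation}\label{Xi}
Z_\om=e^{-F_\om}\Xi_\om,\qquad \Xi_\om:=\sum_{\mathsf Y}\prod_{(i,j)\in\mathsf Y}z_{\om+j-i}.
\end{equation}

\subsection{The differential equation}
Let $f$ be a sequence with $\inf\Delta f>0$, and let $U(z):=\sum_{l\ge1}l^2z^l$. Put
\[
\sigma_\om[f]:=\sum_{I\ni\om}U\Big(\prod_{m\in I}e^{-\Delta f_m}\Big),\qquad \cN_\om[f]:=\p_L^2f_\om-\sigma_\om[f],
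\]
where $I$ runs over finite intervals of integers.

\begin{prop}\label{prop-ode}
We have $\cN_\om[F]=0$ for all $\om$ and $L$. Moreover, for fixed $n$ and $0\le\om\le n$:
\begin{enumerate}
\item[(a)] as $L\to\infty$, $F_0\to0$ and $F_\om/L\to\om/2$;
\item[(b)] as $L\to0$, $F_\om=n^2\big(\frac T{24}+\frac34-\frac12\log T\big)+b(n)+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For real $\kappa$ define $f_j(y,L,\kappa)$ by expanding termwise in $\eta$:
\[
\sum_{j\ge0}f_j\eta^j=\sum_{m\in\Z}(-1)^{(n-1)m}e^{(m+\eta)y-(m+\eta)^2L/2+i(m+\eta)^3\kappa}.
\]
At $\kappa=0$ we have $j!f_j=e^{y^2/2L}(-L\p_y)^j\sum_m(-1)^{(n-1)m}e^{-(y-mL)^2/2L}$. Poisson summation in the entries of $\cD_n$ then shows that $Z$ is the Wronskian in $y$ of $f_0,\dots,f_{n-1}$ at $\kappa=0$. The Wronskian is $2\pi i$-periodic for every $\kappa$, since $y\mapsto y+2\pi i$ acts on the $f_j$ by a unitriangular matrix.

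The $f_j$ satisfy $-2\p_Lf=\p_y^2f$ and $-i\p_\kappa f=\p_y^3f$. A Wronskian of such functions is a KP tau function \cite{FN}, which means that its logarithm $\phi$ satisfies
\[
\phi_{yyyy}+6\phi_{yy}^2+12\phi_{LL}=-4i\phi_{y\kappa}.
\]
Set $\kappa=0$ and average over a vertical period with $y_{\om-1/2}<\operatorname{Re}y<y_{\om+1/2}$. The first and last terms have mean zero. Expanding the logarithm of \eqref{prod2} in exponentials shows that $\phi_{LL}$ has mean $-\p_L^2F_\om$, and that $\phi_{yy}^2$ has mean
\begin{equation}\label{fact}
2\sum_{l\ge1}l^2\Big(\sum_{k>\om}e^{-ly_k}\Big)\Big(\sum_{j<\om}e^{ly_j}\Big)=2\sigma_\om[F].
\end{equation}
This proves the equation.

(a) The $m=0$ terms of the $f_j$ are polynomials in $y$ with Wronskian $1$. For $|\operatorname{Re}y|\le(\frac12-\ve)L$ and $|\operatorname{Im}y|\le\pi$ the other terms are exponentially small, so $Z\to1$ uniformly there. Hence $y_j/L\to\frac12$ for $0<j<n$, and $F_0=-\frac1{2\pi}\int_{-\pi}^\pi\log Z(i\theta)\,d\theta\to0$.

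(b) Use the same integral. As $t\to\infty$, the ratio of $Z(i\theta)$ to the term $k_j=\frac{n+1}2-j$ of \eqref{Zdef} stays bounded, is at least $1$, and tends to $1$ for $|\theta|<\pi$. For this term $\prod_{j<l}(k_j-k_l)=G(n+1)$, and $\sum_j(k_j+\theta/2\pi)^2$ has mean $n^3/12$. This gives (b) for $\om=0$. The other cases follow since $0<y_j<L$ for $0<j<n$.
\end{proof}

\begin{lem}\label{lem-mono}
If $f-\hat f$ attains its maximum over $\Z$ at $\om$, then $\sigma_\om[f]\ge\sigma_\om[\hat f]$.
\end{lem}

\begin{proof}
Let $y_k$ and $\hat y_k$ be the increments of $f$ and $\hat f$. The partial sums of $\hat y_k-y_k$ over $k>\om$ are nonnegative, and $e^{-l\hat y_k}$ decreases in $k$. By convexity and summation by parts, for every $m$,
\[
\sum_{\om<k<m}\big(e^{-ly_k}-e^{-l\hat y_k}\big)\ge l\sum_{\om<k<m}e^{-l\hat y_k}(\hat y_k-y_k)\ge0.
\]
The other factor in \eqref{fact} is treated in the same way.
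\end{proof}

\subsection{The string equations}
Let $y_j^\pm$ be the numbers of Theorem \ref{thm-zeros} for $n\pm1$ paths and the same $L$.

\begin{prop}
For $n\ge2$, $k\in\Z+\frac12$, and $m\in\Z$,
\begin{equation}\label{string}
\sum_jw(y_k^\pm-y_j)=\frac nL,\qquad \sum_{j<m<l}\big[w(y_l^\pm-y_j)-w(y_j^\pm-y_l)\big]=\pm\frac mL .
\end{equation}
\end{prop}

\begin{proof}
By the second identity in \eqref{toda}, $(\log\cD_n)''$ vanishes at the real zeros of $\widehat\cD_{n\pm1}$. By \eqref{ZD} and \eqref{prod}, this is the first equation. Exchanging the two systems gives $\sum_lw(y_l^\pm-y_k)=(n\pm1)/L$. The left side of the second equation vanishes at $m=0$ by symmetry. Its increment from $m=k-\frac12$ to $m=k+\frac12$ is $\sum_lw(y_l^\pm-y_k)-\sum_jw(y_k^\pm-y_j)=\pm1/L$.
\end{proof}

\section{Construction and initial analysis of the model solution}\label{sec-model}

\subsection{The continuum solution}
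Let $\cL:=\p_\ell^2+A\p_\rho^2$. Primes on functions of $r$ denote $r$-derivatives.

\begin{lem}\label{lem-cont}
Equations \eqref{param} define an analytic diffeomorphism from $\R\times(0,\infty)$ onto $\Omega$. On $\Omega$ we have $\delta>0$ and
\begin{gather}
\cF_\rho=\rho r+\ell v-s,\qquad \cF_{\rho\rho}=r,\qquad \cF_{\rho\ell}=v,\qquad \cF_{\ell\ell}=\Pi,\label{hess}\\
\cL\log\delta=A'r_{\rho\rho}+\tfrac12(A''+A')r_\rho^2.\label{genus1}
\end{gather}
The functions $\cF$, $\delta$, $q$ are continuous across the slits and even in $\rho$. The last two are $1$-periodic, while $\cF(\rho+1,\ell)=\cF(\rho,\ell)+\ell(\rho+\frac12)$. Finally, $\cF_\rho(0+,\ell)=2\pi\mu_c$.
\end{lem}

\begin{proof}
The triple product formula and the heat equation $\vartheta_r=-\frac12\vartheta_{ss}$ give
\begin{equation}\label{sums}
K=\sum_{m\in\Z}w(s-mr),\qquad \rho K=-\p_rv=\sum_{m\in\Z}m\,w(s-mr).
\end{equation}
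Comparing Laurent series gives $K=\frac1{12}-2E-\wp(s-i\pi)$, with periods $r$ and $2\pi i$. Let $K_1,K_2,K_3$ be the values of $K$ at $s=0,\frac r2,\frac r2+i\pi$, and let $e_1,e_2,e_3$ be their elementary symmetric functions. Then $K_s^2=-4\prod_j(K-K_j)$ and $e_1=\frac14-6E$.

Now use $(r,v)$ as coordinates. By \eqref{sums}, $ds=\rho\,dr+\ell\,dv$, and $\rho=v+\frac12K_v$. So $\ell_r=1+\frac12K_{vv}$, which with $K_v=K_s/K$ becomes $K_r=-e_2+2e_3/K$. This identity continues analytically in $s$, and at the half-periods it reads $K_j'=-e_2+2e_3/K_j$. Hence $e_1'=-e_2$ and $e_2'=-6e_3$, so $e_2=-6\Pi$ and $e_3=-A$. We have shown that
\begin{equation}\label{ids}
K_v^2=-4K+1-24E+24\Pi\ell-4A\ell^2,\qquad K_r=6\Pi-2A\ell,\qquad \rho_v=\ell_r,\qquad \rho_r=-A\ell_v.
\end{equation}
The Jacobian is therefore $J:=\rho_v\ell_r-\rho_r\ell_v=\ell_r^2+A\ell_v^2$, and \eqref{ids} and \eqref{deltadef} give $qJ=\delta^2$. It is positive: $\ell_v$ vanishes only for $s\in\frac r2\Z$, and $K_1',K_2'<0$ by \eqref{sums}.

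The maps $s\mapsto-s$ and $s\mapsto s+r$ send $\rho$ to $-\rho$ and $\rho+1$, and they give the stated symmetries. On $0\le s\le r/2$ the function $K$ decreases from $K_1$ to $K_2$. As $r$ increases, $K_1$ decreases from $\infty$ to $\frac14$, and $K_2$ from $\infty$ to $0$. So the level set $K=1/\ell$ is an arc starting on $s=r/2$, where $\rho=\frac12$. If $\ell<4$ it ends on $s=0$, where $\rho=0$. If $\ell\ge4$ it runs to $r=\infty$ with $s$ bounded and $\rho\to0$. Since $J>0$, $\rho$ is strictly monotone along it. This proves the first claim.

Let $P_1:=\frac12(v^2+K)+3E-\frac18$, and let $P_2$ be the logarithm in \eqref{Fdef}. By \eqref{ids},
\[
dP_1=\rho\,dv+\ell\,d\Pi,\qquad dP_2=\tfrac12\rho^2dr+\rho\ell\,dv+\tfrac12\ell^2d\Pi .
\]
As $\cF=\frac12r\rho^2+\rho\ell v+\frac12\ell^2\Pi-\rho s-\ell P_1+P_2$, we get $d\cF=(\rho r+\ell v-s)d\rho+(\rho v+\ell\Pi-P_1)d\ell$, and \eqref{hess} follows.

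As $r\to\infty$ with $s\geq0$ bounded, we have $\rho=\bigO(q)$, $\ell\to4\cosh^2(s/2)$, and $v\to\frac12\tanh(s/2)$. Hence $\cF$, $\cF_\ell$, and $\delta$ tend to $0$, and $\cF_\rho\to\sinh s-s=2\pi\mu_c$.

For \eqref{genus1}, note that \eqref{hess} implies $\cL r=-A'r_\rho^2$. Let $\mathsf c:=\sqrt A$, $\mathsf D:=\p_\ell-i\mathsf c\,\p_\rho$, and $\zeta:=r_\ell+i\mathsf c\,r_\rho$. Then $|\zeta|^2=1/J$, $\mathsf D\zeta=i\mathsf c'r_\rho\zeta$, and $\overline{\mathsf D}\mathsf D=\cL-i\mathsf c'\zeta\p_\rho$. So $\cL\log\zeta=\overline{\mathsf D}(i\mathsf c'r_\rho)+i\mathsf c'\zeta_\rho$, whose real part is $-A'r_{\rho\rho}-\frac12A''r_\rho^2$. Since $\log\delta=-\log|\zeta|-r/2$, this proves \eqref{genus1}.
\end{proof}

\subsection{Local behavior}
Let $a:=\|\rho\|^{2/3}+|x|$. For $\ell\ge1$ we have $\la\asymp\min\{a,1\}^{3/2}$. Call $f$ a \emph{symbol of size} $\mathfrak m$ if $|\p_\rho^i\p_\ell^jf|\le C_{ij}\,\mathfrak m\,\la^{-i}a^{-j}$ for all $i,j\ge0$. Let $\Sigma:=\{\ell>4,\ \|\rho\|\le c_0\la\}$, with $c_0$ small, be a sector around the slits.

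\begin{lem}\label{lem-scales}
Statements (a)--(c) hold for $\ell\ge1$.
\begin{enumerate}
\item[(a)] $\sup q<1$, $\ \delta\asymp\|\rho\|+(4-\ell)_+^{3/2}$, and $q\asymp\delta\la/a^2$. In particular $(na)^{-2}\asymp q/(N\La)$ on $\Omega$.
\item[(b)] On $\Omega$, $\delta$ and $q/\delta$ are symbols of sizes $\la$ and $\la/a^2$. Hence $q$ is a symbol of size $1$.
\item[(c)] In $\Sigma$ these functions continue analytically from $\rho>0$ across the slit $\rho=0$, with the same bounds. There $\log(\delta/\rho)$ is a symbol of size $1$ that vanishes on the slit, and $q/\rho=\gamma$ on the slit.
\item[(d)] For $\ell\le1$ we have $r\asymp\ell$. The functions $r-\ell$, $\log\delta+\ell/2$, and $\cF-\frac12\ell\rho^2-\frac T{24}-\frac34+\frac12\log T$ are $\bigO(e^{-c/\ell})$, as are all their derivatives.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry assume $0\le s\le r/2$. For $\ell\ge1$, $r$ is bounded below because $K\ge K_2(r)$. So $p:=e^{-s}$ and $p':=e^{s-r}$ range over a set with compact closure in $\{0\le p'\le p\le1,\ pp'<1\}$. By \eqref{sums}, the functions $K$, $\rho K/p'$, and $\delta^2/(q\ell^2)^2$ are analytic on this closure. On $p'=0$ they equal $p/(1+p)^2$, $1-p^2$, and $(1-p)^2/(1+p)^2$. This gives $\delta/\rho=1$ and $q/\rho=\gamma$ on the slit. It also shows that $(p,p')\mapsto(\rho,\ell)$ is a local diffeomorphism, with $\delta/q>0$, except at the corners $(1,0)$ and $(0,0)$.

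The corner $(1,0)$ is the critical point. Put $s=\ve S$ and $q=\ve^2Q$, with $(S,Q)$ near the arc $S^2+Q=1$, $Q\ge0$. Then
\begin{equation}\label{cusp}
\ve^{-3}\rho=8SQ(1+\bigO(\ve^2)),\quad \ve^{-2}x=S^2-32Q+\bigO(\ve^2),\quad \ve^{-3}\delta=8Q\sqrt{S^2+16Q+\bigO(\ve^2)},
\end{equation}
and $\la\asymp\ve^3$, $a\asymp\ve^2$.

The corner $(0,0)$ is $\ell=\infty$. Put $(p,p')=\ve(P,P')$, with $(P,P')$ near $\{1\}\times[0,1]$. Up to factors $1+\bigO(\ve)$,
\begin{equation}\label{far}
\rho=\frac{P'}{P+P'},\qquad \ve\ell=\frac1{P+P'},\qquad \delta=q\ell^2=\rho(1-\rho),
\end{equation}
and $\la\asymp1$, $a\asymp1/\ve$.

In both charts the rescaled quantities are analytic up to $\ve=0$, and the rescaled map has nonzero Jacobian there. We have thus covered the region by three compact families of charts. In each, the rescaled $\delta$ and $q/\delta$ are analytic functions of the rescaled $(\rho,\ell)$. The second is positive, and the first vanishes only on the slit, to first order. Now (a)--(c) follow by compactness.

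For (d), insert the modular transformations
\[
\vartheta=\sqrt{\frac{2\pi}r}\,e^{s^2/2r}\sum_m(-1)^me^{-2\pi^2m^2/r+2\pi ims/r},\qquad
\varphi=\sqrt{\frac{2\pi}r}\,e^{\frac r{24}-\frac{\pi^2}{6r}}\prod_{m\ge1}(1-e^{-4\pi^2m/r})
\]
into \eqref{param}, \eqref{Fdef}, and $\delta^2=qJ$. Up to errors that are $\bigO(e^{-c/r})$ with all derivatives, they give $v=\rho=s/r$, $\ell=r$, $J=1$, and $E=\frac{\pi^2}{6r^2}-\frac1{2r}+\frac1{24}$, and (d) follows.
\end{proof}

\subsection{The model solution}
Barnes' expansion, which may be differentiated, gives
\begin{equation}\label{beta}
\beta(N):=b(N)-\tfrac1{12}\log N+\zeta'(-1)=\tfrac1{240}N^{-2}+\bigO(N^{-4}).
\end{equation}
Let $\psi$ be a smooth function of $\|\rho\|/\la$ on $\Sigma$ that equals $1$ for $\|\rho\|\le c_0\la/2$ and vanishes near $\|\rho\|=c_0\la$. Extend it by zero, and put $\delta_\sharp:=\|\rho\|^\psi\delta^{1-\psi}$. The \emph{model solution} is
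\[
\tF:=n^2\cF+b(n\delta_\sharp)+\tfrac1{12}\log(\delta/\delta_\sharp).
\]
It vanishes on the slits and satisfies \eqref{sym}. For integer $\om$, Lemma \ref{lem-scales}(c) and \eqref{beta} give
\begin{equation}\label{sharp}
\tF=n^2\cF+b(N)+\bigO\big((1+N)^{-1}(1+\La)^{-1}\big).
\end{equation}

Let $\La_0$ be a large constant. Call $(\om,L)$, with $\om\in\Z$, \emph{regular} if it is off the slits and $\La>\La_0$. At regular points $N\ge c$. Write $\tilde z_m:=e^{-\Delta\tF_m}$ and
\[
z(\om):=q\exp\big(-\tfrac1{12}\p_\om^2\log(\delta/q)\big).
\]

\begin{lem}\label{lem-gaps}
\begin{enumerate}
\item[(a)] At regular points with $\ell\ge1$, $\tilde z_\om=z(\om)(1+\bigO(\La^{-4}))$.
\item[(b)] For all $\ell$, $\tilde z_0\asymp q(1/n,\ell)e^{-4\pi n\mu_c}$. On the slit, $\tilde z_0\le Cn^{-2/3}e^{-c\La}$.
\item[(c)] If $\La\le\La_0$ and $|\om|\le n/2$, then $\tilde z_\om\asymp n^{-2/3}$ and $\tF_\om=\frac13\om^2\log n+\bigO(1)$, with constants depending on $\La_0$.
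\end{enumerate}
In particular, for $\ell\ge1$ and large $n$, all $\tilde z_m$ are bounded by an absolute constant less than $1$.
\end{lem}

\begin{proof}
(a) Where $\delta\asymp\la$, Taylor's formula and \eqref{beta} give $\Delta\tF=r+\frac1{12}\p_\om^2(r+\log\delta)+\bigO(\La^{-4})$, as claimed. Where $\delta_\sharp=\rho$, we can write
\[
\tF=-\log G(\om+1)+\Phi+\tfrac1{12}\log(\delta/\rho),\qquad \p_\om^2\Phi=\log(\om/q).
\]
By Lemma \ref{lem-scales}(c), the $i$th $\om$-derivatives of $\log(\om/q)$ and $\log(\delta/\rho)$ are $\bigO(\La^{-i})$ for $i\ge1$, up to $\om=0$. Since $\Delta\log G(\om+1)=\log\om$, Taylor's formula gives the same result for every $\om\ge1$.

(b), (c) For $|\om|\le n/2$,
\[
\Delta(n^2\cF)_\om=4\pi n\mu_c\mathbf 1_{\om=0}+\int_{-1}^1(1-|\theta|)\,r\Big(\frac{\om+\theta}n,\ell\Big)d\theta .
\]
Lemma \ref{lem-scales}(a),(d) determine $r=-\log q$ up to $\bigO(1)$, and its singularity is logarithmic. The other terms of $\tF$ have bounded increments. Also $n\mu_c\ge c\La$ on the slit, and $n\mu_c=\bigO(1)$ if $\La\le\La_0$. This gives the estimates of $\tilde z$.

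Finally, $\cF$ and $\cF_\ell$ vanish at the critical point, and $\cF_{\ell\ell}(0,\ell)=\bigO(|x|)$. So $\tF_0=\bigO(1)$ for $\La\le\La_0$. Summing the second differences completes (c).
\end{proof}

\begin{prop}\label{prop-res}
For large $n$, $\cN_\om[\tF]=\bigO(q\La^{-4})$ at all regular points.
\end{prop}

\begin{proof}
Let $\ell\ge1$. The intervals of length $m$ contribute $\bigO(qe^{-cm})$ to $\sigma_\om[\tF]$, so we may discard those with $m>\sqrt\La$. In the others we replace $\tilde z_i$ by $z(i)$, continued across the slit if necessary. This costs $\bigO(q\La^{-4})$ by Lemma \ref{lem-gaps}. Here an interval that reaches a slit contributes $\bigO(qe^{-c\La})$ before the replacement and $0$ after it. We are left with $\Phi(1)$, where
\[
\Phi(\theta):=\sum_{I\ni0,\ |I|\le\sqrt\La}U\Big(\prod_{i\in I}z(\om+\theta i)\Big).
\]
The function $\Phi$ is even. The $j$th derivative of $z$ is $\bigO(\La^{-j})$, and the factor $z(\om)\asymp q$ does not depend on $\theta$. Hence $\Phi(1)=\Phi(0)+\frac12\Phi''(0)+\bigO(q\La^{-4})$. With the same error we may replace $z$ by $q$ in $\Phi''(0)$ and drop the restriction on $|I|$.

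Let $V(y):=U(e^{-y})$. Comparing $q$-series gives $\sum_mmV(mr)=\Pi$ and $\sum_mm^3V(mr)=A$. Over the intervals $I\ni0$ of length $m$,
\[
\sum_I\sum_{i\in I}i^2=\frac{m^2(m^2-1)}6,\qquad \sum_I\Big(\sum_{i\in I}i\Big)^2=\frac{m^3(m^2-1)}{12}.
\]
So, up to $\bigO(q\La^{-4})$,
\[
\Phi(0)=\Pi-\tfrac1{12}A\,\p_\om^2(r+\log\delta),\qquad \tfrac12\Phi''(0)=\tfrac1{12}(A'+A)r_{\om\om}+\tfrac1{24}(A''+A')r_\om^2 .
\]
On the other hand, $\p_L^2\tF=\Pi+\frac1{12}\p_L^2\log\delta+\p_L^2\beta(n\delta_\sharp)$. The last term vanishes where $\psi=1$, and elsewhere it is $\bigO(\La^{-2}(na)^{-2})=\bigO(q\La^{-4})$. The remaining terms cancel by \eqref{genus1}.

For $\ell\le1$, make the same expansion without truncation, using the smooth function $e^{-\Delta\tF}$ in place of $z$. By Lemma \ref{lem-scales}(d), every remainder in $\sigma_\om$ carries a factor $e^{-c/\ell}$, which absorbs the powers of $1/\ell$ from the sums over $m$. The result is $\bigO(n^{-4})$.
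\end{proof}

\section{The error problem}\label{sec-error}

The error $u:=F-\tF$ is even and $n$-periodic in $\om$. For fixed $n$,
\begin{equation}\label{bc}
u\to0\quad(L\to0),\qquad u=o(L)\quad(L\to\infty).
\end{equation}
The first limit follows from Proposition \ref{prop-ode}(b) and Lemma \ref{lem-scales}(d). For the second, convexity gives $2\pi\mu_c\rho\le\cF\le\ell\rho/2$ for $0\le\rho\le1$ and $\ell\ge4$. Since $2\pi\mu_c\sim\ell/2$, it follows from Proposition \ref{prop-ode}(a).

\subsection{Barriers}
For constants $M$ and $\rho_1$, let $\mathcal M:=\{|x|^{3/2}\le M\|\rho\|,\ \|\rho\|\le\rho_1\}$.

\begin{lem}\label{lem-barrier}
There is $M\ge1$ with the following property. For each small $\rho_1$ and each $\alpha\in\{\frac14,2\}$, there is a function $h\asymp\la^{-\alpha}\min\{\ell,1\}$, even and $1$-periodic in $\rho$, such that:
\begin{enumerate}
\item[(a)] For $\ell\le1$, $h$ is a multiple of $1-e^{-\ell}$. For $\ell\ge1$, $h$ is a symbol of size $\la^{-\alpha}$ outside any sector around the slits. In a thin such sector, $h=h_1+(\|\rho\|/\la)^{3/4}h_2$, where $h_1,h_2$ are symbols of size $\la^{-\alpha}$ on each side and $h_2\asymp\la^{-\alpha}$.
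\item[(b)] On $\Omega$ we have
\begin{equation}\label{super}
\cL h\le-c\la^{-\alpha}a^{-2}(\la/\delta)^{1/4},
\end{equation}
except that for $\alpha=2$ this is replaced on $\mathcal M$ by $h_{\ell\ell}\le-c\la^{-2}a^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a function $k$ with these properties near the critical point. It will be homogeneous of degree $-3\alpha$ under $(\rho,x)\mapsto(\ve^3\rho,\ve^2x)$.

\emph{The case $\alpha=\frac14$.} Off the slit define $S\in\R$ and $Q>0$ by $\rho=8SQ$ and $x=S^2-32Q$. By \eqref{cusp}, $A/Q\to1$ at the critical point. Put
\[
R:=(S^2+64Q)^{1/2},\qquad H:=48\,Q(S^2+32Q)R^{-5}.
\]
Differentiation gives $H_\rho=-\p_S^3R^{-1}$ and $H_x=\frac14Q\p_Q\p_S^2R^{-1}$. Since $(\p_QQ\p_Q+16\p_S^2)R^{-1}=0$, we have $4\p_SH_x=-Q\p_QH_\rho$ and $\p_QH_x=4\p_SH_\rho$. These imply $dH_x\wedge d\rho=Q\,dH_\rho\wedge dx$, that is,
\[
H_{xx}+QH_{\rho\rho}=0.
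\]
The function $H$ is positive and homogeneous of degree $-1$, so its gradient does not vanish. Also $H$ vanishes to first order on the slit. Therefore
\[
(\p_x^2+Q\p_\rho^2)H^{3/4}=-\tfrac3{16}H^{-5/4}(H_x^2+QH_\rho^2)\le-c\la^{-1/4}a^{-2}(\la/\delta)^{1/4}.
\]
Replacing $Q$ by $A$ makes an error of smaller order. So $k:=H^{3/4}+\eta(x^6+\rho^4)^{-1/16}$ works for small $\eta>0$.

\emph{The case $\alpha=2$.} Let $k_0:=(x^{12}+\rho^8)^{-1/4}$ and $\theta:=\rho^8/(x^{12}+\rho^8)$. Then
\[
\rho^2\p_\rho^2k_0=2\theta(10\theta-7)k_0,\qquad x^2\p_x^2k_0=3(1-\theta)(4-15\theta)k_0 .
\]
Take $k_1$ even in $\rho$, homogeneous of degree $-6$, and smooth off the slit. Let it equal $|\rho|^{3/4}x^{-33/8}$ near the slit, $-\rho^2x^{-6}$ near the negative $x$-axis, and $-x^2|\rho|^{-10/3}$ near the $\rho$-axis. For small $\eta>0$, the function $k_*:=k_0+\eta k_1$ is positive. It has $\p_\rho^2k_*<0$ where $|\rho|\le|x|^{3/2}$, and $\p_x^2k_*<0$ where $|\rho|\ge|x|^{3/2}$.

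Set $k(\rho,x):=k_*(M\rho,x)$. It has the required property on $\mathcal M$. Where $M|\rho|\le|x|^{3/2}$, Lemma \ref{lem-scales}(a) gives, with constants independent of $M$,
\[
|k_{xx}|\le C|x|^{-5},\qquad Ak_{\rho\rho}\le\begin{cases}-cM^2|x|^{-5},&x<0,\\ -cMx^{-5}(M|\rho|x^{-3/2})^{-1/4},&x>0.\end{cases}
\]
So \eqref{super} holds there if $M$ is large.

\emph{The global function.} Let $\chi$ be an even cutoff that equals $1$ near the critical point. Let $\chi_1(\ell)$ be a smooth step function that vanishes for $\ell\le4$ and near $\ell=4$, and equals $1$ from a point of the slit where $\chi$ is still $1$. For $|\rho|\le\frac12$ put
\[
h:=\chi k+\chi_1|\sin\pi\rho|^{3/4}+M_1(1-e^{-\ell}).
\]
The last term is concave in $\ell$, so (b) holds near the critical point. For $\ell\ge5$, (b) follows from $\p_\rho^2|\sin\pi\rho|^{3/4}\le-c\|\rho\|^{-5/4}$. On the remaining region, $\cL$ applied to the first two terms is at most $C-c\delta^{-1/4}$, and a large $M_1$ absorbs the constant $C$.
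\end{proof}

\subsection{The comparison argument}
For $D\ge1$ put $B:=D\min\{(\La_0/n)^\alpha h,\,C_1\}$, with $C_1$ so large that the truncation acts only where $\La<\La_0/2$. Then
\begin{equation}\label{Bsize}
B\asymp D\min\{1,\La_0/\La\}^\alpha\min\{\ell,1\}.
\end{equation}

\begin{prop}\label{prop-comp}
Let $\La_0$ be large in terms of $D$, and $n$ large in terms of both. If $\alpha=2$, assume that
\begin{equation}\label{hyp}
|\p_L^2u|\le Cq\La^{-4}\quad\text{at the regular points of }\mathcal M.
\end{equation}
If $\Theta\ge0$ and $|u|\le B+\Theta$ at all points that are not regular, then $|u|\le B+\Theta$ everywhere.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{claim}
\pm\cN_\om[\tF\pm B]<0
\end{equation}
at every regular point where \eqref{super} holds. For $\ell\le1$, $B$ does not depend on $\om$ and $\p_L^2B\le-c\La_0^\alpha n^{-4}$, so \eqref{claim} follows from Proposition \ref{prop-res}.

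Now let $\ell\ge1$ and set
\[
\varpi:=D(\La_0/\La)^\alpha N^{-5/4}\La^{-3/4}.
\]
Write $o(1)$ for quantities that tend to zero uniformly as $\La_0\to\infty$. Then $\varpi=o(1)$ and $\La^{-4}=o(\varpi)$. By Lemma \ref{lem-barrier}(a), $|\p_\om^iB|\le C\varpi N^{2-i}$ for $i=1,2,3$. It follows that $|\Delta B_\om|\le C\varpi$ and
\begin{equation}\label{temper}
|\Delta B_m-\Delta B_\om|\le C\varpi|m-\om|^5/N\qquad(m\in\Z).
\end{equation}
Indeed, for $|m-\om|\le cN$ use the third derivative. For $cN<|m-\om|\le\La/4$ use $|\Delta B_m|\le C\varpi N^{5/4}$. For larger $|m-\om|$ use $|\Delta B_m|\le CD\le C\varpi\La^4$.

For $|\theta|\le1$ let $\hat z_m:=\tilde z_me^{-\theta\Delta B_m}$ and $\hat z_I:=\prod_{m\in I}\hat z_m$. By Lemma \ref{lem-gaps}, the $\hat z_m$ stay below a constant less than $1$. Also $\hat z_\om=q(1+o(1))$, and $\hat z_{\om+i}=q+o(1)$ for fixed $i$. We have
\[
\frac d{d\theta}\sigma_\om[\tF+\theta B]=-\sum_{I\ni\om}\hat z_IU'(\hat z_I)\sum_{i\in I}\Delta B_i .
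\]
By \eqref{temper}, the intervals of length $m$ contribute $\bigO(q\varpi e^{-cm})$. Since $q/N\le C/\La$, for fixed $m$ they contribute $-m^2q^mU'(q^m)\Delta B_\om+o(q\varpi)$. As $\sum_mm^2q^mU'(q^m)=A$, Proposition \ref{prop-res} gives
\[
\cN_\om[\tF\pm B]=\pm(\p_L^2B+A\Delta B_\om)+o(q\varpi).
\]

Inequality \eqref{super} says that $\p_L^2B+A\p_\om^2B\le-cq\varpi$. Since $A\asymp q$ and $\Delta B_\om=\p_\om^2B+\bigO(\varpi/N)$, this proves \eqref{claim} when $N$ exceeds a constant $N_1$. If $N\le N_1$, the point lies in the thin sector. There the term $(\|\rho\|/\la)^{3/4}h_2$ gives $\Delta B_\om\le-c\varpi$, while $\p_L^2B=\bigO(q\varpi(N/\La)^{1/4})=o(q\varpi)$. So \eqref{claim} holds in this case too.

Now suppose that, for some $\eta>0$ and one choice of sign, $\pm u-B-\eta L$ exceeds $\Theta$ somewhere. By \eqref{bc} and periodicity it attains its maximum, necessarily at a regular point. There $\pm\p_L^2u\le\p_L^2B$. Together with Lemma \ref{lem-mono}, this gives $\pm\cN_\om[\tF\pm B]\ge\pm\cN_\om[F]=0$. This contradicts \eqref{claim} unless $\alpha=2$ and the point is in $\mathcal M$. In that case $\p_L^2B\le-c\La_0^2q\La^{-4}$, which contradicts \eqref{hyp}. Let $\eta\to0$ to finish.
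\end{proof}

\subsection{A first bound on the error}
Near the critical point we use two published results.

\begin{prop}\label{prop-known}
Fix $\xi\in\R$ and an integer $k\ge0$. Let $L=4n+(16n)^{1/3}\xi$ and $n\to\infty$.
\begin{enumerate}
\item[(a)] \textup{(Baik and Liu \cite[Proposition 1.1 and Theorem 1.2]{BaL}.)} $Z_0$ is the probability that $n$ nonintersecting standard Brownian bridges on the line, of duration $1$, have width less than $\sqrt L$. It converges to the Tracy--Widom value $F_{\rm GUE}(\xi)>0$.
\item[(b)] \textup{(Buckingham and Liechty \cite[\S1.1, Theorem 1.2]{BL2}.)} If $\mu=k\log n/(3\pi n)$, then $\Prob(\W=k)\to1$ and $n^{1/3}\Prob(\W=k+1)\to2^{-(2k+4)/3}\,i\,\mathcal U_k(\xi)$. The Painlev\'e function $i\,\mathcal U_k(\xi)$ is positive for large $|\xi|$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop-first}
For large $n$ we have $|u|\le C(1+\La)^{-1/4}$ everywhere, and $|u|\le Ce^{-c\La^{2/3}}$ on the slits.
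\end{prop}

\begin{proof}
Fix $k$ and a large $|\xi|$. Proposition \ref{prop-known} and \eqref{law} give $Z_k\asymp n^{-k^2/3}$. For the drift in (b), let $p_j:=\Prob(X_j=1)$ as in Theorem \ref{thm-zeros}. Then
\[
\prod_j\max\{p_j,1-p_j\}\ge\prod_j|1-2p_j|=|\mathbb E(-1)^{\W}|\to1.
\]
So the most likely configuration $(X_j)$ has probability tending to $1$. It must have $\W=k$, and it corresponds to the empty diagram in \eqref{Xi}. Hence $\Xi_k\to1$ and $F_k=\frac13k^2\log n+\bigO(1)$.

The function $F_k$ is convex in $L$, since $\sigma_k>0$. Using two large values of $\xi$ of each sign, we see that this estimate holds uniformly on every bounded $\xi$-interval. By Lemma \ref{lem-gaps}(c), $u$ is bounded on $\{\La\le\La_0\}$ for each fixed $\La_0$.

On the slit, $u=F_0$ is convex and tends to $0$, so $0\le u\le F_0(4n)\le C$. Proposition \ref{prop-comp} with $\alpha=\frac14$ and $D=1$ now gives $|u|\le C_0$ everywhere, with $C_0$ absolute.

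Sums of $\Delta u$ over intervals telescope, so $\prod_Iz_m\asymp\prod_I\tilde z_m$. On the slit, Lemma \ref{lem-gaps} then gives
\[
\p_L^2F_0=\sigma_0[F]\le Cn^{-2/3}e^{-4\pi n\mu_c}.
\]
Since $\mu_c\ge c\min\{x,x^{3/2}\}$, this says $\p_\xi^2F_0\le Ce^{-c\xi}$ for all $\xi\ge1$. Integrating twice from infinity and using $\La\le C\xi^{3/2}$ proves the bound on the slits.

Finally, by \eqref{Bsize} we can fix $D$, independently of $\La_0$, so that $|u|\le B$ at all points that are not regular. Proposition \ref{prop-comp} with $\Theta=0$ completes the proof.
\end{proof}

\section{Analysis near the critical point}\label{sec-crit}

The maximum principle alone cannot give the optimal error, because it does not exclude a contribution to $u$ proportional to the slowly decaying solution $H$. We exclude it with the string equations.

\begin{lem}\label{lem-string}
Given $M$, there is $\rho_1>0$ such that $\Delta u_\om=\bigO(\om^{-4})$ whenever $n$ and $\om$ are large, $0<\rho\le2\rho_1$, and $|x|^{3/2}\le2M\rho$.
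\end{lem}

\begin{proof}
Fix such a point and let $\ve:=\rho^{1/3}$. By \eqref{cusp}, $S:=s/\ve$ and $Q:=q/\ve^2$ are bounded above and below, and $\La\asymp\om$. Call a quantity \emph{small} if it tends to zero as $\rho_1\to0$ and $\om\to\infty$. We work with indices within $\bigO(\sqrt\om)$ of $\om$.

\emph{Step 1: rescaling.} Put $s_j:=y_j-y_j^+$. Then \eqref{string}, with the upper sign, is a system for the sequences $(s_j)$ and $(z_m)$. For constant sequences $(s,q)$ its left sides are $K$ and $\rho K$, by \eqref{sums}.

By Proposition \ref{prop-first}, $z_m=\ve^2Q_m$ with $Q_m-Q$ small. The same proposition shows that $y_j-n\cF_\rho(j/n,L/n)$ is small, and likewise for $n+1$. By \eqref{hess}, $\p_n[n\cF_\rho(j/n,L/n)]=-s$, so $s_j$ is small. The first equation in \eqref{string} now gives $w(s_j)=\frac14+\bigO(\ve^2)$. Hence $s_j=\ve S_j$ with $S_j$ bounded.

All gaps of $(y_j)$ and $(y_j^+)$ are bounded below. So the terms of \eqref{string} whose indices differ by more than $\om^{1/4}$ total $\bigO(\ve^4e^{-c\om^{1/4}})$, and we drop them. Up to this error, the system reads
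\begin{equation}\label{dP}
\begin{aligned}
S_k^2-16(Q_{k-1/2}+Q_{k+1/2})+\ve R_k&=\ve^{-2}(4-16/\ell),\\
Q_m(S_{m-1/2}+S_{m+1/2})+\ve R_m&=\ve^{-3}m/L.
\end{aligned}
\end{equation}
Here each $R_\nu$ is a bounded analytic function of the rescaled variables. Each further site costs a factor $\bigO(\ve^2)$, so derivatives of $R_\nu$ involving a variable at distance $d$ from $\nu$ are $\bigO(e^{-d})$.

The first line of \eqref{dP} shows that $S_k^2-S^2$ is small. The second then fixes the sign, so $S_k-S$ is small.

\emph{Step 2: a formal solution.} With $\ell$ fixed, substitute
\[
s_j=\sum_{p=0}^3n^{-p}s^{[p]}(j/n),\qquad z_m=\sum_{p=0}^3n^{-p}q^{[p]}(m/n)
\]
into \eqref{string} and expand in $1/n$. Order zero is solved by $(s,q)$. Order $p\ge1$ is a linear system for $(s^{[p]},q^{[p]})$ in terms of the earlier coefficients, and its matrix is the Jacobian of $(s,q)\mapsto(K,\rho K)$. This defines smooth coefficients that do not depend on $n$.

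In the variables of \eqref{dP}, with $\rho$ measured in units of $\ve^3$, the lattice spacing is $1/\om$ and the order-zero terms have bounded derivatives. The matrix is $\left(\begin{smallmatrix}2S&-32\\2Q&2S\end{smallmatrix}\right)+\bigO(\ve)$, which has a bounded inverse. So the rescaled terms of order $p$ are $\bigO(\om^{-p})$ with all derivatives, and the formal solution satisfies \eqref{dP} up to $\bigO(\om^{-4})$.

\emph{Step 3: stability.} Let $d_\nu$ be the true minus the formal value of $S_\nu$ for $\nu\in\Z+\frac12$, and of $Q_\nu$ for $\nu\in\Z$. Subtracting the equations gives
\[
2Sd_k-16(d_{k-1/2}+d_{k+1/2})=e_k,\qquad 2Sd_m+Q(d_{m-1/2}+d_{m+1/2})=e_m,
\]
where $|e_\nu|\le\eta\sum_{\nu'}e^{-|\nu-\nu'|}|d_{\nu'}|+C\om^{-4}$ and $\eta$ is small. Eliminating the half-integer sites,
\[
(S^2+8Q)d_m+4Q(d_{m-1}+d_{m+1})=\bigO\big(|e_{m-1/2}|+|e_m|+|e_{m+1/2}|\big).
\]
This system is diagonally dominant with margin $S^2\ge c$.

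Choose $c_1\in(0,\frac12)$ with $8Q(e^{c_1}-1)\le S^2/2$. Let $\mathfrak d_Q$ and $\mathfrak d_S$ be the maxima of $e^{-c_1|\nu-\om|}|d_\nu|$ over the integers and the half-integers with $|\nu-\om|\le\sqrt\om$. Use the equations for $|\nu-\om|\le\sqrt\om/2$, and the boundedness of $d_\nu$ for the other $\nu$. This gives
\[
\mathfrak d_Q\le C\eta(\mathfrak d_Q+\mathfrak d_S)+C\om^{-4},\qquad \mathfrak d_S\le C\mathfrak d_Q+C\eta\,\mathfrak d_S+C\om^{-4}.
\]
Hence $\mathfrak d_Q=\bigO(\om^{-4})$, and so
\begin{equation}\label{zexp}
z_\om=\sum_{p=0}^3n^{-p}q^{[p]}(\rho)+\bigO(q\om^{-4}).
\end{equation}

\emph{Step 4: the coefficients.} Now take the lower sign in \eqref{string}, with $s_j:=y_j^--y_j$. This gives the same system with the direction of the lattice reversed on the left side. So \eqref{zexp} also holds with $(-n)^{-p}$ in place of $n^{-p}$. Letting $n\to\infty$ at fixed $\ell$ and rational $\rho$ shows that $q^{[1]}=q^{[3]}=0$.

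With Lemma \ref{lem-gaps}(a) we obtain $\Delta u_\om=n^{-2}f(\rho,\ell)+\bigO(\om^{-4})$, for a continuous $f$ that does not depend on $n$. Fix $\ell$ and a smooth test function $\phi(\rho)$ supported in the region. Summation by parts and Proposition \ref{prop-first} give
\[
\int f\phi\,d\rho=\lim_{n\to\infty}n\sum_m\phi(m/n)\Delta u_m=\lim_{n\to\infty}n\sum_mu_m\,\Delta[\phi(\cdot/n)]_m=0 .
\]
Thus $f=0$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop-final}
For large $n$, $|u|\le C(1+\La)^{-2}\min\{\ell,1\}$ everywhere.
\end{prop}

\begin{proof}
Take $M$ from Lemma \ref{lem-barrier} and $\rho_1$ from Lemma \ref{lem-string}. At a regular point of $\mathcal M$,
\[
\p_L^2u=\sigma_\om[F]-\sigma_\om[\tF]-\cN_\om[\tF].
\]
Intervals longer than $\sqrt\La$ are negligible. On the others, Lemma \ref{lem-string} gives $z_m=\tilde z_m(1+\bigO(\La^{-4}))$. With Proposition \ref{prop-res} this proves \eqref{hyp}.

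By Proposition \ref{prop-first} and \eqref{Bsize} with $\alpha=2$, we can fix $D$ so that $|u|\le B$ at all points that are not regular. Now apply Proposition \ref{prop-comp}.
\end{proof}

\section{Winding numbers}\label{sec-wind}

\subsection{The uniform formula}\label{sec-mainproof}
\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{Xi}, \eqref{sharp}, and Proposition \ref{prop-final}, it remains to show that
\begin{equation}\label{Xiest}
\log(\varphi\,\Xi_\om)=\bigO((1+\La)^{-2}).
\end{equation}
If all $z_m$ equal $q$, then $\Xi_\om=1/\varphi$. Also, transposing the diagrams shows that $\Xi_\om$ is unchanged when $(z_m)$ is reflected about $\om$.

Let $\ell\ge1$. The $z_m$ stay below a constant less than $1$, so the diagrams with $m$ boxes contribute $\bigO(e^{-cm})$. This proves \eqref{Xiest} for bounded $\La$. On the slits, $\Xi_\om=1+\bigO(e^{-c\La})$.

At a regular point we argue as in Proposition \ref{prop-res}. Discard the diagrams with more than $\sqrt\La$ boxes. Replace $z_{\om+i}$ by $q((\om+\theta i)/n,\ell)$ with $\theta=1$, continued across the slit if necessary, at a cost $\bigO(\La^{-2})$. The resulting sum is even in $\theta$ and has second derivative $\bigO(\La^{-2})$. So we may set $\theta=0$, which gives \eqref{Xiest}.

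Let $\ell\le1$. Take any sequence with $z_m\le e^{-2c\ell}$, and give each diagram a probability proportional to its weight in \eqref{Xi}. Then
\[
\mathbb Ee^{c\ell|\mathsf Y|}\le\prod_m(1-e^{-c\ell m})^{-1}\le e^{C/\ell},
\]
so $\mathbb Ee^{c\ell^2|\mathsf Y|}\le e^C$ by Jensen's inequality.

Replacing $F$ by $\tF$ changes the logarithm of the weight of a diagram with $d$ diagonal boxes by $\bigO(d\ell n^{-2})$. Since $d^2\le|\mathsf Y|$, we have $d\ell\le1+\ell^2|\mathsf Y|$. So $\log\Xi_\om$ changes by $\bigO(n^{-2})$.

Next use the sequence $e^{-\Delta\tF(\om+\theta i)}$. By Lemma \ref{lem-scales}(d), $\log\Xi_\om$ is an even function of $\theta$ with second derivative $\bigO(n^{-2}e^{-c/\ell}\,\mathbb E|\mathsf Y|^4)=\bigO(n^{-2})$. At $\theta=0$ we have $\Delta\tF=r+\bigO(n^{-2}e^{-c/\ell})$, and $\p_r\log\varphi=\bigO(\ell^{-2})$. This proves \eqref{Xiest}.
\end{proof}

\subsection{Small winding numbers}\label{sec-cor}
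\begin{proof}[Proof of Theorem \ref{thm-zero}]
By Theorem \ref{thm-zeros} the law of $\W$ is log-concave. So with $\eta:=e^{2\pi n|\mu|}Z_1/Z_0$ we have $\Prob(\W=\pm k)\le\eta^k\,\Prob(\W=0)$, with equality for $k=1$ and one of the signs. Hence $\Prob(\W\ne0)\asymp\min\{1,\eta\}$.

The values of $\varphi$ at $\om=0$ and $\om=1$ are comparable by Lemma \ref{lem-scales}. So Theorem \ref{thm-main}, \eqref{sharp}, and Lemma \ref{lem-gaps}(b) give
\[
Z_1/Z_0\asymp\tilde z_0^{1/2}\asymp q(1/n,\ell)^{1/2}e^{-2\pi n\mu_c}.
\]
Finally, $q(1/n,\ell)\asymp\kappa_n(T)$ by Lemma \ref{lem-scales}(a),(d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-herm}]
By Lemma \ref{lem-scales}(c), $r=-\log(\gamma\rho)+\bigO(\rho/\la)$ in $\Sigma$. Integrating $\cF_{\rho\rho}=r$ twice from $\rho=0$ gives
\[
n^2\cF(k/n,\ell)=2\pi nk\mu_c-\tfrac12k^2\log(\gamma k/n)+\tfrac34k^2+\bigO(k^3/\La_T).
\]
Since $Nb'(N)$ is bounded, $b(N)=b(k)+\bigO(k/\La_T)$. Also $\log\varphi=\bigO(k/\La_T)$. Now apply Theorem \ref{thm-main} at $\om=k$ and $\om=0$.

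The last assertion follows from the case $k=1$, the symmetry $Z_{-1}=Z_1$, and log-concavity.
\end{proof}

\subsection{Sharpness of the error term}\label{sec-sharp}
Fix $0<\om<n$ and let $L\to\infty$. Let $\mathbf x\in\R^n$ have density proportional to $e^{-|\mathbf x|^2/2}\prod_{j<l}(x_j-x_l)^2$. Poisson summation in \eqref{Zdef} gives
\[
Z_\om=(-1)^{(n-1)\om}\sum_{\mathbf m\in\Z^n,\ \sum m_j=\om}\mathbb Ee^{i\sqrt L\,\mathbf m\cdot\mathbf x}.
\]
After the shift $\mathbf x\mapsto\mathbf x+i\sqrt L\,\mathbf m$, the terms $\mathbf m\in\{0,1\}^n$ dominate, and to leading order they factor into two Gaussian partition functions. Thus
\[
Z_\om\sim e^{-\om L/2}L^{\om(n-\om)}\frac{G(\om+1)G(n-\om+1)}{G(n+1)}.
\]
By \eqref{far}, $\varphi\to1$, $N\to\om(n-\om)/n$, and $r=2\log\ell-\log(\rho(1-\rho))+o(1)$ uniformly in $\rho$. With $\cF(0,\ell)=0$ and $\cF(1,\ell)=\ell/2$ this gives
\[
\cF=\tfrac12\rho\ell-\rho(1-\rho)\big(\log\ell+\tfrac32\big)-\tfrac12\rho^2\log\rho-\tfrac12(1-\rho)^2\log(1-\rho)+o(1).
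\]
Therefore, by \eqref{beta},
\[
\lim_{T\to0}\mathcal E=\beta(N)+\beta(n)-\beta(\om)-\beta(n-\om)=\frac1{120\,nN}+\frac1{240\,n^2}+\bigO\Big(\frac1{nN^3}\Big).
\]
Here $\La\asymp n$. So the order of the bound in \eqref{main} is attained, for small $T$, at every $\om$ whose distance from $n\Z$ exceeds an absolute constant.

\end{document}
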